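\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vG}{\varGamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\qed}{\hfill $\Box$ \par\medskip}

\title{\bf On the Gamma Products That Evaluate \\ Hypergeometric Integrals}
\author{Claude}
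\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study closed-form evaluations of Euler integrals with rational exponents and one free parameter, on arbitrary algebraic varieties. We prove that in dimension $n$ every such evaluation is, up to elementary factors, a product of $O(n^{2+\ve})$ gamma functions, and that it belongs to one of finitely many linear families depending on $n$ alone. For single and double integrals we characterize exactly the gamma products that occur. The results apply to hypergeometric series of every order and to Lauricella's $F_D$ in any number of variables. They also extend the finiteness in the Beukers--Heckman classification from weight zero to every weight.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $X$ be a smooth irreducible complex algebraic variety of dimension $n \ge 1$. Take a regular function $\phi$ and a regular $n$-form $\omega$ on $X$, and a finite $n$-chain $\gamma$ with complex coefficients whose boundary lies in a proper algebraic subset $D$ of $X$. We call the sequence
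\begin{equation} \label{eqn:I}
I(w) := \int_{\gamma} \phi^w \, \omega \qquad (w = 0, 1, 2, \dots)
\end{equation}
an {\sl Euler integral of dimension $n$}. Multivalued factors with rational exponents are absorbed into $\omega$ by passing to a finite cover of $X$. The definition therefore includes the integrals for ${}_2F_1$ and Lauricella's $F_D$ (with $n=1$), those for ${}_{p+1}F_p$ (with $n=p$), and constant terms of powers of Laurent polynomials in $n$ variables.

We say that $I(w)$ is {\sl of closed form} if, for all large $w$, it is nonzero and $I(w+1)/I(w)$ is given by a rational function of $w$. In that case we can write
\begin{equation} \label{eqn:gpf}
I(w) = S(w) \cdot d^w \cdot
\frac{\vG(w+u_1) \cdots \vG(w+u_m)}{\vG(w+v_1) \cdots \vG(w+v_{m'})}
\qquad (w \gg 0),
\end{equation}
with $S \in \C(w)^{\times}$, $d \in \C^{\times}$ and no difference $u_i - v_j$ an integer. Following Iwasaki \cite{Iw1}, we call \eqref{eqn:gpf} a {\sl gamma product formula} (GPF).

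\begin{problem} \label{prob:which}
Determine the gamma products that occur in \eqref{eqn:gpf} for Euler integrals of a given dimension.
\end{problem}

For the Gauss series many GPFs are known; see Ebisu \cite{Eb}, Beukers and Forsg\aa rd \cite{BF}, and the survey \cite{Zu}. The search for {\sl necessary} conditions was begun in \cite{Iw1} and continued in \cite{Iw2,IK}. These papers treat ${}_2F_1(pw+a, qw+b; rw; x)$ in certain real regions of the parameters. They prove that $r$ is an integer and that $m \le r$, and they restrict the numbers $u_i$ and $v_j$ in terms of $(p,q,r)$. In \cite{Iw1} the same questions are raised for ${}_{p+1}F_p$.

The number $m$ is unbounded already for $n=1$, as the beta integral
\[
B(pw+a, qw+b) = \frac{\vG(pw+a) \, \vG(qw+b)}{\vG((p+q)w+a+b)}
\]
shows. But here the factors of \eqref{eqn:gpf} collapse to three under Gauss's multiplication formula. This suggests that factors should be counted after such regrouping.

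\begin{problem} \label{prob:bound}
After regrouping, is the number of gamma factors bounded in terms of $n$ alone? Do the possible products form finitely many families?
\end{problem}

We answer both questions affirmatively, with no restriction on $X$, $\phi$, $\omega$ or $\gamma$. For $n \le 2$ we solve Problem \ref{prob:which} by a necessary and sufficient condition.

The proof attaches to \eqref{eqn:gpf} a hypergeometric local system and bounds the length of its Hodge filtration. Here we use the formula for Hodge numbers conjectured by Corti and Golyshev \cite{CG} and proved by Fedorov \cite{Fe}. What remains is an arithmetic problem about step functions, of which two special cases have been studied. The case $n=1$ is the classification of finite hypergeometric groups by Beukers and Heckman \cite{BH}, which rests on the list of complex reflection groups. The case in which the $u_i$ and $v_j$ are stable under Galois conjugation is that of integral factorial ratios. There Bell and Bober \cite{BB} obtained an essentially quadratic bound by an $L^2$ argument, and finiteness results are due to Borisov \cite{Bor}, Bober \cite{Bo} and Soundararajan \cite{So}.

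In the Galois stable case the regrouping into factorials is unique. In general it is far from unique, and the main task is to find a short one. We do so by treating one prime at a time, an idea that comes from the work of Cassels \cite{Ca} and Loxton \cite{Lo} on sums of roots of unity.

\section{Main Results} \label{sec:results}

We state the results here and indicate where each is proved.

\subsection{Width}

A {\sl divisor} is a finitely supported function $J : \Q/\Z \to \Z$, also written $\sum_a J(a) [a]$. Its degree is the sum of its values. For $\tau \in \hat{\Z}^{\times}$ put $J^{\tau} := \sum_a J(a)[\tau a]$. If $N$ is a common denominator of the support, these conjugates are obtained by letting $\tau$ run over the integers prime to $N$.

Suppose that $J$ has degree zero. Representing $\Q/\Z$ in $[0,1)$, we define
\[
\kappa_J(x) := \sum_{0 \le a \le x} J(a) \quad (0 \le x < 1), \qquad
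\osc(J) := \max \kappa_J - \min \kappa_J,
\]
\[
\wid(J) := \max_{\tau} \, \osc(J^{\tau}).
\]

\begin{theorem} \label{thm:width}
If an Euler integral of dimension $n$ admits a GPF \eqref{eqn:gpf}, then $m = m'$, all $u_i$ and $v_j$ are rational, and the divisor
\begin{equation} \label{eqn:J}
J := [u_1] + \cdots + [u_m] - [v_1] - \cdots - [v_m]
\end{equation}
has width at most $n$.
\end{theorem}

This is proved in \S\ref{sec:hodge}. The bound is attained by Dyson's constant term $((n+1)w)!/(w!)^{n+1}$, which involves $n$ independent variables.

\subsection{The Number of Gamma Factors}

By a {\sl gamma product} with $L$ factors we mean a function
\begin{equation} \label{eqn:g}
g(w) = \prod_{j=1}^L \vG(m_j w + c_j)^{\delta_j}, \qquad
m_j \in \Z_{>0}, \quad c_j \in \Q, \quad \delta_j = \pm 1,
\end{equation}
with $\sum_j \delta_j m_j = 0$. By the multiplication formula its divisor is $\sum_j \delta_j 1_{C_j}$, where $C_j = \{a \in \Q/\Z : m_j a = c_j\}$ is a coset of the subgroup of order $m_j$. Two gamma products with the same divisor differ by a factor $S(w) d^w$. The {\sl length} of a divisor $J$ is the least $L$ such that $J$ is a signed sum of $L$ indicator functions of cosets of finite subgroups.

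\begin{theorem} \label{thm:length}
For every $\ve > 0$ there is a constant $C_{\ve}$ such that every divisor of degree zero satisfies
\[
\len(J) \le C_{\ve} \cdot \wid(J)^{2+\ve}.
\]
The exponent $2$ cannot be lowered.
\end{theorem}

The proof occupies \S\ref{sec:energy} and \S\ref{sec:prime}.

\subsection{Finiteness}

Fix $L$ and the signs $\delta_j$. Let $V \subset \Q^L$ be a linear subspace on which $\sum_j \delta_j m_j = 0$, and let $A \subset \Q^L$ be an affine subspace. The gamma products \eqref{eqn:g} with $(m_j) \in V$ and $(c_j) \in A$ are said to form a {\sl linear family}. The beta functions above are an example.

\begin{theorem} \label{thm:finite}
For every $n$ there is a finite collection $\mathcal{F}_n$ of linear families, each with at most $C_{\ve} n^{2+\ve}$ factors, such that the divisors of their members are exactly the divisors of degree zero and width at most $n$.
\end{theorem}

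This is proved in \S\ref{sec:torsion}. Together with Theorem \ref{thm:width} it gives our answer to Problem \ref{prob:bound}.

\begin{theorem} \label{thm:main}
Every Euler integral of dimension $n$ that is of closed form can be written, for large $w$, as
\[
I(w) = S(w) \cdot d^w \cdot \prod_{j=1}^L \vG(m_j w + c_j)^{\delta_j},
\qquad L \le C_{\ve} \, n^{2+\ve},
\]
where $S$ is a rational function and the product is a member of one of the finitely many families in $\mathcal{F}_n$.
\end{theorem}

\begin{remark} \label{rem:BH}
By Proposition \ref{prop:hodge} below, the families in $\mathcal{F}_n$ contain the parameters of every irreducible hypergeometric local system that occurs in a polarizable integral variation of Hodge structure with at most $n$ consecutive Hodge levels. For $n = 1$ these are the systems with finite monodromy.
\end{remark}

\subsection{Single and Double Integrals}

In low dimension the condition of Theorem \ref{thm:width} is also sufficient.

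\begin{theorem} \label{thm:converse}
Let $n = 1$ or $2$. A divisor of degree zero is the divisor of a GPF for some Euler integral of dimension $n$ if and only if its width is at most $n$.
\end{theorem}

For $n=1$ the classification in \cite{BH} makes the answer explicit.

\begin{corollary} \label{cor:one}
There is a finite set $\mathcal{S}$ of gamma products with the following property. Up to a factor $S(w) d^w$, every one-dimensional Euler integral of closed form equals $1$, or $B(pw+a, qw+b)^{\pm1}$ with integers $p \ge 1$ and $q \ge 0$, or $g(kw+c)$ with $g \in \mathcal{S}$ and an integer $k \ge 1$. Here $a, b, c \in \Q$.
\end{corollary}

\subsection{Hypergeometric Series}

Let $\alpha_0, \dots, \alpha_p$ and $\beta_1, \dots, \beta_p$ be affine functions of $w$ with integer slopes and rational constant terms. Rational slopes reduce to this case on replacing $w$ by a multiple. Assume that, for $1 \le i \le p$, neither $\alpha_i$ nor $\beta_i - \alpha_i$ is a constant integer, and that $\beta_i$ is not a constant in $\Z_{\le 0}$. For $|z| < 1$ consider the meromorphic function
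\[
f(w) := {}_{p+1}F_p(\alpha_0, \dots, \alpha_p; \beta_1, \dots, \beta_p; z).
\]

\begin{corollary} \label{cor:series}
If $f \not\equiv 0$ and $f(w+1)/f(w)$ is rational, then
\[
f(w) \cdot \prod_{i=1}^p B(\alpha_i, \beta_i - \alpha_i)
\]
is a member of a family in $\mathcal{F}_p$, up to a factor $S(w) d^w$ and a factor of period one. In particular the evaluation of $f$ needs only $O(p^{2+\ve})$ gamma factors, whatever the slopes and the argument $z$.
\end{corollary}

The same holds for Lauricella's $F_D(\alpha_1; b_1, \dots, b_N; \beta_1; z_1, \dots, z_N)$, where $|z_i| < 1$ and the $b_i$ are affine functions of the same kind. In that case $p = 1$ for every $N$, so that Corollary \ref{cor:one} applies. Theorem \ref{thm:converse} and the two corollaries are proved in \S\ref{sec:low}.

As an illustration take the solution ${}_2F_1(w, w+\frac12; 6w; \frac45)$ listed in \cite{Iw1}. After multiplication by $B(w, 5w)$ its divisor is
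\[
[0] - [\tfrac{3}{10}] + [\tfrac25] - [\tfrac12] + [\tfrac35] - [\tfrac{7}{10}].
\]
The signs alternate around the circle, and they still do after conjugation, so the width is one. This divisor belongs to the icosahedral reflection group.

\section{Hodge Theory of the Generating Function} \label{sec:hodge}

We say that a polarizable integral variation of Hodge structure has {\sl at most $n$ levels} if the indices $p$ of its nonzero components $H^{p,q}$ lie among $n$ consecutive integers. Since $\phi$ is bounded on $\gamma$, the generating function
\[
G(t) := \sum_{w \ge 0} I(w) \, t^w = \int_{\gamma} \frac{\omega}{1 - t \phi}
\]
converges for small $t$.

\begin{lemma} \label{lem:period}
There is a nonempty Zariski open set $U \subset \mathbb{P}^1$ on which $G$ continues analytically along every path, with moderate growth at the missing points. Every nontrivial composition factor of the local system spanned by the branches of $G$ is a direct summand of $\mathbb{V} \otimes \C$, for some polarizable integral variation $\mathbb{V}$ on $U$ with at most $n$ levels.
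\end{lemma}
{\it Proof}.
We may assume that $\phi$ is not constant. A resolution of singularities that is an isomorphism outside $D$ does not change $H_n(X,D)$, so we may also assume that $D$ is a divisor with simple normal crossings.

Put $X_t := \phi^{-1}(1/t)$. For $t$ in a suitable Zariski open set $U$, the fiber $X_t$ is smooth and transversal to the strata of $D$, and the homology groups below form local systems. The function $G$ is the period of $\omega/(1-t\phi)$ over a class in $H_n(X \setminus X_t, D \setminus X_t)$. Hence its branches span a quotient of this local system. They have moderate growth because the Gauss--Manin connection is regular \cite{De0}.

The tube map gives an exact sequence
\[
H_{n-1}(X_t, D \cap X_t) \longrightarrow H_n(X \setminus X_t, D \setminus X_t) \longrightarrow H_n(X, D),
\]
whose last term is constant. After shrinking $U$, the first term is a graded-polarizable variation of mixed Hodge structure \cite[Chapter 14]{PS}. The dual cohomology group has Hodge types $(p,q)$ with $0 \le p, q \le n-1$, by \cite[Th\'eor\`eme 8.2.4]{De3} and the long exact sequence of the pair. So every weight graded piece is a polarizable variation with at most $n$ levels. These pieces are semisimple local systems \cite[\S4.2]{De2}, and the lemma follows. \qed

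Put $\theta := t \, d/dt$. When $m = m' \ge 1$, let $\cH$ be the local system of solutions of
\[
\mathcal{L} := \prod_{j=1}^m (\theta + v_j - 1) - d \, t \prod_{i=1}^m (\theta + u_i).
\]
Since no $u_i - v_j$ is an integer, $\cH$ is irreducible and nontrivial. By Levelt's theorem it is determined by the pseudo-reflection property at $t = 1/d$ and by the eigenvalues $e^{-2\pi i v_j}$ and $e^{2 \pi i u_i}$ of the local monodromy at $0$ and $\infty$; see \cite[\S3]{BH}.

\begin{lemma} \label{lem:factor}
In a GPF \eqref{eqn:gpf} we have $m = m'$. If $m \ge 1$, then $\cH$ is a composition factor of the local system spanned by the branches of $G$.
\end{lemma}
{\it Proof}.
The sequence $I(w)$ grows at most exponentially, so $m \le m'$. If $m < m'$, then $G$ is entire. Having moderate growth, it is then a polynomial, which is impossible because $I(w) \neq 0$ for large $w$.

Let $m = m' \ge 1$. Write $S = P/Q$ with polynomials $P$ and $Q$, and write \eqref{eqn:gpf} as $I(w) = S(w) h(w)$ for $w \ge w_0$. Put $H(t) := \sum_{w \ge w_0} h(w) t^w$. Then $\mathcal{L} H$ and $Q(\theta) G - P(\theta) H$ are polynomials.

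For a multivalued function $F$, let $\delta(F)$ be the local system spanned by the differences of its branches. We have
\[
\delta(H) \subset \cH, \qquad Q(\theta) \, \delta(G) = P(\theta) \, \delta(H).
\]
If the last space is nonzero, then it is isomorphic to $\cH$ by irreducibility, and we are done.

If it is zero, then $Q(\theta) G$ is single-valued with moderate growth, hence rational. So $P(w) h(w)$ is an exponential polynomial for large $w$. An exponential polynomial with a rational shift quotient has a single term, and the zeros and poles of that quotient cancel modulo $\Z$. This contradicts $m \ge 1$. \qed

We use two published results about complex variations of Hodge structure.

\begin{itemize}
\item (Deligne \cite[Proposition 1.13]{De4}.) A polarizable complex variation on a smooth algebraic curve is a direct sum $\bigoplus_i \cH_i \otimes W_i$. Here the $W_i$ are constant complex Hodge structures, and the $\cH_i$ are irreducible local systems, each carrying a polarizable complex variation that is unique up to a shift of the indices.
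\item (Fedorov \cite[Theorem 1]{Fe}.) Let $u_i, v_j \in [0,1)$, with $u_i \neq v_j$ and $v_1 \le \cdots \le v_m$. Up to a shift of the indices, the Hodge number $h^p$ of the hypergeometric local system with these exponents is the number of $k$ such that $\#\{i : u_i < v_k\} - k = p$.
\end{itemize}

Conventions differ by exchanging or negating the $u_i$ and $v_j$. This has no effect below, since it does not change $\osc(J)$.

\begin{proposition} \label{prop:hodge}
Suppose that, over a nonempty Zariski open set, $\cH$ is a direct summand of $\mathbb{V} \otimes \C$, where $\mathbb{V}$ is a polarizable integral variation with at most $n$ levels. Then all $u_i$ and $v_j$ are rational and $\wid(J) \le n$.
\end{proposition}
{\it Proof}.
The local monodromies of $\mathbb{V}$ are quasi-unipotent, so the $u_i$ and $v_j$ are rational.

The function $\kappa_J$ describes a closed path on $\Z$ which steps up at each $u_i$ and down at each $v_k$. The step at $v_k$ lands at the height $\#\{i : u_i < v_k\} - k$. As the path is closed, these heights are all the integers from $\min \kappa_J$ to $\max \kappa_J - 1$. By Fedorov's theorem, $\cH$ has exactly $\osc(J)$ Hodge levels, and they are consecutive. Deligne's theorem now gives $\osc(J) \le n$.

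Since $\mathbb{V}$ is defined over $\Q$, the conjugate of $\cH$ by any automorphism of the coefficient field $\C$ is also a summand of $\mathbb{V} \otimes \C$. If the automorphism acts on roots of unity through $\tau$, this conjugate is the hypergeometric local system with divisor $J^{\tau}$, by Levelt's theorem. Hence $\osc(J^{\tau}) \le n$ for every $\tau$. \qed

Theorem \ref{thm:width} follows from Lemmas \ref{lem:period} and \ref{lem:factor} and Proposition \ref{prop:hodge}.

\section{The Energy of a Divisor} \label{sec:energy}

Write $\e(x) := e^{2\pi i x}$. For a divisor $J$ of any degree and for $k \in \hat{\Z}$, put $\hat{J}(k) := \sum_a J(a) \e(ka)$. We define the {\sl energy} of $J$ by
\begin{equation} \label{eqn:E}
E(J) := \frac{1}{\zeta(2)} \sum_{k=1}^{\infty} \frac{1}{k^2}
\int_{\hat{\Z}^{\times}} |\hat{J}(\tau k)|^2 \, d\tau,
\end{equation}
where $d\tau$ is the Haar measure of total mass one. The indicator function of any coset of a finite subgroup has energy one.

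\begin{lemma} \label{lem:variance}
If $J$ has degree zero, then $E(J) \le 3 \cdot \wid(J)^2$.
\end{lemma}
{\it Proof}.
For $k \neq 0$ the $k$-th Fourier coefficient of $\kappa_{J^{\tau}}$ is $\hat{J}(-\tau k)/(2\pi i k)$. By Parseval's formula, the variance of $\kappa_{J^{\tau}}$, averaged over $\tau$, equals $\zeta(2) E(J)/(2\pi^2) = E(J)/12$. A function with values in an interval of length $n$ has variance at most $n^2/4$. \qed

\begin{lemma} \label{lem:min}
Every nonzero divisor has energy greater than $1/2$.
\end{lemma}
{\it Proof}.
The power series
\[
\prod_a (1 - \e(a) X)^{J(a)} = \exp \Big( - \sum_{k \ge 1} \hat{J}(k) X^k / k \Big)
\]
is not constant, and its coefficients are algebraic integers. Let $k \ge 1$ be minimal with $\hat{J}(k) \neq 0$. The coefficient of $X^k$ is $-\hat{J}(k)/k$, so this number is a nonzero algebraic integer. By the inequality of the arithmetic and geometric means, the mean square of the absolute values of its conjugates is at least one. Hence $E(J) \ge 1/\zeta(2) > 1/2$. \qed

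The energy factors over the primes. Indeed $E(J) = \int_{\hat{\Z}} |\hat{J}|^2 d\mu$, where $\mu = \prod_{\ell} \mu_{\ell}$ and $\mu_{\ell}$ is the probability measure on $\Z_{\ell}$ that spreads the mass $(1-\ell^{-2}) \ell^{-2s}$ uniformly over $\ell^s \Z_{\ell}^{\times}$ for each $s \ge 0$.

Fix a prime $\ell$ and an integer $M$ prime to $\ell$. Let $\Lambda$ be the group of divisors supported on $\frac1M \Z/\Z$. It is a lattice for the Euclidean norm $\| \cdot \|^2 := E(\cdot)$. Put $G_{\ell} := \Z[1/\ell]/\Z$. A divisor supported on $\frac1M\Z/\Z \oplus G_{\ell}$ is the same as a finitely supported function $J : G_{\ell} \to \Lambda$, and
\[
E(J) = \int_{\Z_{\ell}} \| \hat{J}(k) \|^2 \, d\mu_{\ell}(k).
\]

A {\sl ball of level $s$} is a coset of the subgroup of order $\ell^s$ in $G_{\ell}$. A ball $P$ of positive level is the disjoint union of $\ell$ balls of the next lower level, its {\sl children}. We write $\langle B, B' \rangle$ for the inner product of the indicator functions of two balls with respect to the energy.

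\begin{lemma} \label{lem:gram}
For every ball $B$ we have $\langle B, B \rangle = 1$ and
\[
|\langle B, B' \rangle| \le \frac{1}{\ell} \quad (B' \neq B), \qquad
\sum_{B' \neq B} \langle B, B' \rangle^2 \le \frac{2}{\ell-1}.
\]
\end{lemma}
{\it Proof}.
Let $B \ni b$ and $B' \ni b'$ have levels $i$ and $j$, and let $h$ be the level of the smallest ball containing both. Then
\[
\langle B, B' \rangle = (1-\ell^{-2}) \, \ell^{i+j} \sum_{s \ge \max(i,j)} \ell^{-2s} \rho_s,
\]
where $\rho_s$ is the mean of $\e(k(b-b'))$ over $k \in \ell^s \Z_{\ell}^{\times}$.

If the balls are nested, all $\rho_s$ in the sum equal one, and we get $\ell^{-|i-j|}$. If they are disjoint, then $b-b'$ has order $\ell^h$. So $\rho_s = 1$ for $s \ge h$, $\rho_{h-1} = -1/(\ell-1)$, and $\rho_s = 0$ for smaller $s$. We get $-\ell^{-(2h-i-j-1)}$.

Now fix $B$ and $r \ge 1$, and count the balls $B'$ with $|\langle B, B' \rangle| = \ell^{-r}$. At most $\ell^r$ of them lie inside $B$, and one contains $B$. Those disjoint from $B$ have $1 \le h-j \le r$, so their number is at most $\sum_{s=1}^r (\ell-1)\ell^{s-1} = \ell^r - 1$. The sum in the lemma is therefore at most $\sum_{r \ge 1} 2 \ell^r \ell^{-2r} = 2/(\ell-1)$. \qed

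Let $\bar{J}_B$ denote the mean of $J$ over a ball $B$. For a ball $P$ of positive level put
\[
\Delta_P := \frac{1}{\ell} \sum_{B \text{ child of } P} \| \bar{J}_B - \bar{J}_P \|^2.
\]

\begin{lemma} \label{lem:haar}
We have $E(J) = (\ell+1) \sum_P \Delta_P$, the sum being over all balls of positive level.
\end{lemma}
{\it Proof}.
Let $J_s$ be the function obtained by averaging $J$ over the balls of level $s$. Its Fourier transform is the restriction of $\hat{J}$ to $\ell^s \Z_{\ell}$. By Plancherel's formula,
\[
\ell^{s+1} \sum_{P \text{ of level } s+1} \Delta_P
= \sum_{x \in G_{\ell}} \| J_s(x) - J_{s+1}(x) \|^2
= \int_{\ell^s \Z_{\ell}^{\times}} \| \hat{J}(k) \|^2 \, dk,
\]
where $dk$ is the Haar measure on $\Z_{\ell}$ of total mass one. On $\ell^s\Z_{\ell}^{\times}$ we have $d\mu_{\ell} = (\ell+1) \ell^{-s-1} dk$. Now sum over $s$. \qed

\section{One Prime at a Time} \label{sec:prime}

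We keep the notation of \S\ref{sec:energy}. A {\sl decomposition} of $J : G_{\ell} \to \Lambda$ is an expression
\begin{equation} \label{eqn:dec}
J = \sum_{i=1}^{\nu} K_i \cdot 1_{B_i}
\end{equation}
with distinct balls $B_i$ and nonzero $K_i \in \Lambda$. We put $E_i := \|K_i\|^2$ and number the terms so that $E_1 \ge E_2 \ge \cdots$. Since $\Lambda$ is a lattice, only finitely many sums of such numbers $E_i$ lie below any given bound. Hence the minima taken in this section exist.

\begin{lemma} \label{lem:random}
There is a decomposition with $\sum_i E_i \le 2 E(J)$.
\end{lemma}
{\it Proof}.
Let $B_0$ be a ball of large level $h$ containing the support of $J$. For every ball of positive level in $B_0$, choose one of its children uniformly at random, all choices being independent. Starting from a ball $B$ and following the choices, we arrive at a point $x_B$, which is uniformly distributed in $B$. If $B^+$ is the ball of which $B$ is a child, then by telescoping
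\[
J = J(x_{B_0}) \, 1_{B_0} + \sum_{B \subsetneq B_0} \big( J(x_B) - J(x_{B^+}) \big) \, 1_B.
\]
All coefficients lie in $\Lambda$. We compute the expected sum of their squared norms.

The first term contributes $\ell^{-h} \sum_x \|J(x)\|^2$. Let $V_B$ be the variance of $J$ on $B$. The children of a ball $P$ together contribute
\[
\frac{1}{\ell} \sum_{B \neq B'} \big( V_B + V_{B'} + \| \bar{J}_B - \bar{J}_{B'} \|^2 \big)
= \frac{2(\ell-1)}{\ell} \sum_B V_B + 2 \ell \, \Delta_P,
\]
where $B$ and $B'$ run over the children of $P$.

By the law of total variance, $V_B = \sum_{P \subset B} (|P|/|B|) \, \Delta_P$. For a fixed $P$ we have $\sum_{B \supset P} |P|/|B| \le \ell/(\ell-1)$. So the total coefficient of $\Delta_P$ is at most $2\ell + 2$. By Lemma \ref{lem:haar} the expectation is at most
\[
2E(J) + \ell^{-h} \sum_x \|J(x)\|^2.
\]
Letting $h \to \infty$, we see that the minimum of $\sum_i E_i$ is at most $2E(J)$. \qed

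We cannot afford to lose a factor $2$ at every prime. The next proposition loses only a factor $1 + O(1/\ell)$, and nothing at all when $\ell$ is large.

\begin{proposition} \label{prop:prime}
Let $0 < \ve \le 1$, and let $r$ be an integer with $r^{\ve} \ge 4$. Let $J \neq 0$ and put $E := E(J)$.
\begin{enumerate}
\item There is a decomposition with $\sum_i E_i^{1+\ve} \le (1 + 36 r/\ell)^2 \, E^{1+\ve}$.
\item If $\ell \ge 32 E^2/\ve$, there is a decomposition with $\sum_i E_i^{1+\ve} \le E^{1+\ve}$.
\end{enumerate}
\end{proposition}
{\it Proof}.
We begin with assertion (1). If $\ell \le 36 r$, it follows from Lemma \ref{lem:random}, since $\sum_i E_i^{1+\ve} \le (2E)^{1+\ve} \le 4 E^{1+\ve}$. So let $\ell > 36 r$. For a decomposition put
\[
A := \sum_{i \le r} E_i, \qquad R := \sum_{i > r} E_i,
\]
and choose one for which $R$ is minimal. Write $J = J' + J''$, where $J'$ consists of the terms with $i \le r$.

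We claim that $E(J'') \ge R/2$. Indeed, apply Lemma \ref{lem:random} to $J''$ and add $J'$ to the result. In this new decomposition of $J$, the balls other than $B_1, \dots, B_r$ contribute at most $2E(J'')$. So its value of $R$ is at most $2E(J'')$, and the claim follows from minimality.

Lemma \ref{lem:gram} and the Cauchy--Schwarz inequality give $E(J') \ge (1 - r/\ell) A$ and
\[
2 \, |\langle J', J'' \rangle|
\le 2 \sum_{i \le r} \sqrt{E_i} \cdot \sqrt{\frac{2R}{\ell-1}}
\le 2 \sqrt{\frac{2 r A R}{\ell-1}}
\le \frac{R}{4} + \frac{8 r A}{\ell-1}.
\]
It follows that
\[
E \ge \Big( 1 - \frac{9r}{\ell-1} \Big) A + \frac{R}{4},
\qquad \text{and hence} \qquad
A + \frac{R}{4} \le \Big( 1 + \frac{36 r}{\ell} \Big) E.
\]
For $i > r$ we have $E_i \le A/r$. Therefore
\[
\sum_i E_i^{1+\ve} \le A^{1+\ve} + (A/r)^{\ve} R
\le A^{\ve} (A + R/4) \le (A + R/4)^{1+\ve},
\]
which proves assertion (1).

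For assertion (2), take the decomposition given by Lemma \ref{lem:random}, and put $\Sigma := \sum_i E_i \le 2E$. If $\nu = 1$, then $E_1 = E$ and we are done. Let $\nu \ge 2$. By Lemma \ref{lem:min} we have $\nu \le 4E$ and $E_1 \le \Sigma - 1/2$. The second inequality gives
\[
\sum_i E_i^{1+\ve} \le \Sigma \, (\Sigma - 1/2)^{\ve}
\le \Sigma^{1+\ve} \Big( 1 - \frac{\ve}{4E} \Big).
\]
On the other hand, Lemma \ref{lem:gram} gives $E \ge (1 - \nu/\ell) \Sigma$, so that
\[
E^{1+\ve} \ge \Sigma^{1+\ve} \Big( 1 - \frac{8E}{\ell} \Big).
\]
The hypothesis on $\ell$ says precisely that $8E/\ell \le \ve/(4E)$. \qed

\begin{theorem} \label{thm:energy}
For every $\ve > 0$ there is a constant $C_{\ve}'$ such that $\len(J) \le C_{\ve}' \, E(J)^{1+\ve}$ for every divisor $J$.
\end{theorem}
{\it Proof}.
We may assume that $\ve \le 1$ and $J \neq 0$. Put $E := E(J)$ and $Y := 32 E^2/\ve$, and choose $r$ as in Proposition \ref{prop:prime}. We treat the primes dividing the denominators of the support of $J$ in decreasing order.

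At each stage $J$ is a finite sum of pieces $K \otimes 1_C$. Here $K$ is a divisor involving only the primes not yet treated, and $C$ is a coset of a finite subgroup involving only those already treated. Let $\Phi$ be the sum of $E(K)^{1+\ve}$ over the pieces. At the start there is one piece, and $\Phi = E^{1+\ve}$. To treat the next prime $\ell$, we replace every $K$ by a decomposition from Proposition \ref{prop:prime}. This preserves the form of the pieces, because the sum of $C$ and a ball in $G_{\ell}$ is again a coset.

As long as $\ell \ge Y$ we use assertion (2). Then $\Phi$ does not increase, so every piece keeps energy at most $E$, and assertion (2) remains applicable. For $\ell < Y$ we use assertion (1).

At the end every $K$ is a nonzero integer $c$, with energy $c^2$. By Mertens' estimate,
\[
\len(J) \le \sum |c| \le \Phi
\le E^{1+\ve} \prod_{\ell < Y} \Big( 1 + \frac{36 r}{\ell} \Big)^2
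\ll_{\ve} E^{1+\ve} (\log Y)^{72 r} \ll_{\ve} E^{1+2\ve}.
\]
Since $\ve$ is arbitrary, the theorem follows. \qed

The inequality in Theorem \ref{thm:length} follows from Theorem \ref{thm:energy} and Lemma \ref{lem:variance}. Its last assertion is a consequence of the following.

\begin{proposition} \label{prop:sharp}
For every large $Y$ there is a divisor of degree zero with width $O(\sqrt{Y})$ and length $\gg Y/\log Y$.
\end{proposition}
{\it Proof}.
Let $\ell$ run over the primes in $(Y/2, Y]$. Their number $L$ is of order $Y/\log Y$. Let $\{x\}$ denote the fractional part of $x$. For random signs $\delta_{\ell}$, the function $\sum_{\ell} \delta_{\ell} (\{\ell x\} - \frac12)$ is piecewise linear with at most $Y^2$ break points on $\R/\Z$. Apply Hoeffding's inequality to its one-sided limits at these points. We find signs for which the function is $O(\sqrt{L \log Y}) = O(\sqrt{Y})$ everywhere.

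Let $J_0 := \sum_{\ell} \delta_{\ell} 1_{C_{\ell}}$, where $C_{\ell}$ is the subgroup of order $\ell$. By adding or subtracting the indicator function of at most one further subgroup, we obtain a divisor $J$ of degree zero. It is fixed by every $\tau$, so its width is $O(\sqrt{Y})$.

The Fourier transform of the indicator function of a coset has $L^1$ norm one for the Haar measure on $\hat{\Z}$. Integrate $|\hat{J}_0|$ over those $k$ which are divisible by exactly one of our primes. For large $Y$ this gives
\[
\len(J) \ge \| \hat{J}_0 \|_1 - 1
\ge \sum_{\ell} \prod_{\ell' \neq \ell} \Big( 1 - \frac{1}{\ell'} \Big) - 1 \ge \frac{L}{2} - 1,
\]
as required. \qed

\section{Applying Laurent's Theorem} \label{sec:torsion}

Put $\T := \R/\Z$. A {\sl torsion coset} in $\T^N$ is a translate of a connected closed subgroup by a torsion point. We regard $\T^N$ as the maximal compact subgroup of $(\C^{\times})^N$ and give it the induced Zariski topology. Laurent's theorem \cite{La} says that the Zariski closure of any set of torsion points is a finite union of torsion cosets. The argument below combines it with the simplest case of Bilu's equidistribution theorem \cite{Bi}. It is a Galois-theoretic variant of the use of closed subgroups in \cite{Bor}.

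\begin{lemma} \label{lem:cosets}
Let $\Omega \subset \T^N$ be open in the usual topology. Let $\Theta$ be the set of torsion points $y$ such that $\tau y \notin \Omega$ for all $\tau \in \hat{\Z}^{\times}$. Then $\Theta$ is the set of all torsion points of a finite union of torsion cosets.
\end{lemma}
{\it Proof}.
Let $Z = \xi + T$ be an irreducible component of the Zariski closure of $\Theta$, where $\xi$ has order $M$ and $T$ is a subtorus. Since $\Theta \cap Z$ is Zariski dense in $Z$, we can choose points $\xi + y_i \in \Theta \cap Z$ such that each nontrivial character of $T$ is trivial on only finitely many $y_i$.

For such a character $\chi$, the order of $\chi(y_i)$ tends to infinity. Hence the mean of $\chi(\tau y_i)$ over $\tau \equiv 1 \bmod M$ tends to zero. By Weyl's criterion the sets $\{\xi + \tau y_i : \tau \equiv 1 \bmod M\}$ become equidistributed in $Z$. They avoid the open set $\Omega$, so $Z$ avoids $\Omega$.

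The set $\Theta$ is stable under $\hat{\Z}^{\times}$, and so this group permutes the components of its closure. As every component avoids $\Omega$, every torsion point of $Z$ lies in $\Theta$. \qed

{\it Proof of Theorem $\ref{thm:finite}$}.
By Theorem \ref{thm:length}, every divisor of degree zero and width at most $n$ comes from a product \eqref{eqn:g} with $L \le C_{\ve} n^{2+\ve}$. It therefore suffices to fix $L$ and the signs $\delta_j$, and to show that the products of width at most $n$ form finitely many linear families, the $c_j$ being taken modulo $\Z$.

For $y \in \T^L$ put $\Psi(y) := \sum_j \delta_j \{y_j\}$. Let $\Omega \subset \T^L \times \T^L$ be the set of pairs $(y,y')$ all of whose coordinates are nonzero and which satisfy $\Psi(y) - \Psi(y') > n$. This set is open. To the data $\mathbf{m} = (m_j)$ and $\mathbf{c} = (c_j)$ we attach the torsion coset
\[
Y(\mathbf{m}, \mathbf{c}) := \{ (\mathbf{c} + x \mathbf{m}, \ \mathbf{c} + x' \mathbf{m}) : x, x' \in \T \}.
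\]

Let $J$ be the divisor of the product. Since $\sum_j \delta_j m_j = 0$, the function $x \mapsto \Psi(\tau \mathbf{c} + x \mathbf{m})$ is a step function. Its jump at $x$ is $-J^{\tau}(-x)$, so its oscillation is $\osc(J^{\tau})$. Thus $\wid(J) \le n$ if and only if $Y(\mathbf{m}, \tau \mathbf{c})$ avoids $\Omega$ for every $\tau$. Torsion points are dense in these cosets, so this happens if and only if all torsion points of $Y(\mathbf{m}, \mathbf{c})$ lie in $\Theta$.

By Lemma \ref{lem:cosets}, the last condition means that $Y(\mathbf{m}, \mathbf{c})$ is contained in one of finitely many torsion cosets $Z$. For a given $Z$, this inclusion holds if and only if $(\mathbf{m}, 0)$ and $(0, \mathbf{m})$ are tangent to $Z$ and $(\mathbf{c}, \mathbf{c}) \in Z$. The first requirement, together with $\sum_j \delta_j m_j = 0$, defines a linear subspace of $\Q^L$. The second defines a finite union of affine subspaces modulo $\Z^L$. \qed

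\section{Integrals over Curves and Surfaces} \label{sec:low}

{\it Proof of Theorem $\ref{thm:converse}$}.
Necessity is Theorem \ref{thm:width}. For sufficiency we may assume that $J \neq 0$. Write $J$ in the form \eqref{eqn:J}, without cancellation, and choose the representatives so that $\sum_i (v_i - u_i) > 0$. Then for large $w$,
\[
h(w) := \prod_{i=1}^m \frac{\vG(w+u_i)}{\vG(w+v_i)} = \int_0^1 x^{w-1} F(x) \, dx,
\]
where $F$ is a nonzero solution of a hypergeometric equation with these exponents and with singular points $0, 1, \infty$; see \cite{No}. Let $\cH$ now denote the local system of solutions of this equation. It is irreducible.

\medskip
{\bf Claim}. There are a smooth projective variety $\bar{X}$ of dimension $n$ and a morphism $\phi : \bar{X} \to \mathbb{P}^1$ with the following property. Over a Zariski open set, $\cH$ embeds into $H_{n-1}(\phi^{-1}(x), \C)$, and some algebraic family $\eta$ of holomorphic $(n-1)$-forms on the fibers pairs nontrivially with $\cH$.
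\medskip

If $n = 1$, the exponents interlace under every conjugation, so $F$ is algebraic by \cite[Theorem 4.8]{BH}. We take for $\bar{X}$ the compact Riemann surface of $F$, and $\eta = F$.

Let $n = 2$. Let $K$ be a cyclotomic field, different from $\Q$, that contains all $\e(u_i)$ and $\e(v_j)$. By \cite[\S\S3--4]{BH}, the dual system $\cH^{\vee}$ is defined over the integers of $K$ and preserves a nondegenerate Hermitian form $\mathfrak{h}$ over $K$. Let $\mathbb{V}$ be the underlying local system of $\Z$-modules. Then $\mathbb{V} \otimes \C$ is the sum of the conjugates $\cH^{\vee}_{\sigma}$ over the embeddings $\sigma$ of $K$.

By Fedorov's theorem, each $\cH^{\vee}_{\sigma}$ carries a polarizable complex variation with at most two consecutive levels. Its polarization is a real multiple of $\mathfrak{h}_{\sigma}$, since an invariant Hermitian form on an irreducible system is unique up to a scalar. Choose one $\sigma$ from each pair of complex conjugate embeddings, including the identity. Shift the indices so that $\cH^{\vee}_{\sigma}$ has types among $(1,0)$ and $(0,1)$, with $(1,0)$ actually occurring. Give $\cH^{\vee}_{\bar{\sigma}}$ the complex conjugate structure.

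This makes $\mathbb{V}$ a variation of weight one. It is polarized by $\mathrm{Tr}_{K/\Q}(\xi \mathfrak{h})$, where $\xi \in K$ is totally imaginary and has suitable signs at the chosen embeddings; such a $\xi$ exists by weak approximation. Hence $\mathbb{V}$ is the first cohomology of an abelian scheme \cite[4.4.3]{De2}.

In the generic fiber of this scheme take a smooth curve that is a complete intersection of ample divisors, and spread it out to a smooth projective surface $\bar{X}$ over $\mathbb{P}^1$. By the Lefschetz hyperplane theorem, $\mathbb{V} \otimes \Q$ embeds into the first cohomology of the fibers. By semisimplicity it is a direct summand. Since $\cH^{\vee}$ has a nonzero part of type $(1,0)$, the Claim follows.

\medskip
Integration of $\eta$ maps $\cH$ to functions of moderate growth and commutes with monodromy. So it is given by a differential operator $\mathcal{P}$ with rational coefficients, and it is injective by irreducibility. Thus the flat family of cycles corresponding to $F$ has the period $\mathcal{P} F \neq 0$.

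Move these cycles along a path from $0$ to $1$, close to the real segment and avoiding the other exceptional fibers. Since $\phi$ is proper, they sweep out an $n$-chain $\gamma$ in $X := \phi^{-1}(\C)$, with boundary in the fibers over $0$ and $1$. The form $\eta \wedge d\phi$ has poles only along fibers. We can therefore choose a nonzero polynomial $Q$ such that $\omega := Q(\phi) \, \eta \wedge d\phi$ is regular on $X$, and such that the coefficients of $Q \mathcal{P}$ are polynomials divisible by a high power of $x(1-x)$. Then
\[
\int_{\gamma} \phi^w \omega = \pm \int_0^1 x^w \, Q(x) \, (\mathcal{P} F)(x) \, dx.
\]

Integration by parts turns the right side into a finite sum $\sum_i q_i(w) h(w+i)$ with polynomials $q_i$. This sum is $S(w) h(w)$ for a rational function $S$. Finally $S \neq 0$, because a nonzero continuous function on $[0,1]$ cannot have all its large moments equal to zero. \qed

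{\it Proof of Corollary $\ref{cor:one}$}.
Let $J \neq 0$ have width one, and let $k$ be the order of the group of translations that preserve it. Then $J$ is the pullback of a divisor $J_0$ under multiplication by $k$, which amounts to the substitution $w \mapsto kw$. The divisor $J_0$ has width one and no translational symmetry. If it has a single positive point, it is the divisor of $B(w+a, b)$.

Otherwise we apply the results of \cite{BH}. The hypergeometric group of $J_0$ is finite by Theorem 4.8 there, and its reflection subgroup is irreducible by Theorem 5.3. If the group is imprimitive, Theorem 5.8 shows that $\pm J_0$ is the divisor of a beta function. If it is primitive of rank two, Schwarz's list leaves finitely many possibilities up to translation. If it is primitive of higher rank, Theorem 7.1 leaves, up to translation, finitely many possibilities and one infinite series. That series consists, up to sign, of the divisors of $B(pw, qw)$. A translation of the divisor is a shift of $w$, so the corollary follows. \qed

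{\it Proof of Corollary $\ref{cor:series}$}.
Choose $w_0 \in \Q$ such that $f$ is finite and nonzero on $w_0 + \Z_{\ge 0}$, and such that none of the nonconstant functions among $\alpha_i$, $\beta_i$ and $\beta_i - \alpha_i$ is an integer at $w_0$. Let $\Pi$ be a Pochhammer contour around $0$ and $1$, so close to $[0,1]$ that $|z x_1 \cdots x_p| < 1$ on $\Pi^p$. Termwise integration gives, for $w \in w_0 + \Z_{\ge 0}$,
\[
\int_{\Pi^p} (1 - z x_1 \cdots x_p)^{-\alpha_0} \prod_{i=1}^p x_i^{\alpha_i - 1} (1-x_i)^{\beta_i - \alpha_i - 1} dx_i
= c \cdot f(w) \prod_{i=1}^p B(\alpha_i, \beta_i - \alpha_i).
\]
Up to a root of unity, $c$ is the product of the numbers $(1-\e(\alpha_i))(1-\e(\beta_i - \alpha_i))$. It is nonzero and does not depend on $w$.

The exponents are rational. Hence $\Pi^p$ lifts to a cycle on a finite unramified cover of the complement of the singular divisor of the integrand. The left side is thus an Euler integral of dimension $p$ in the variable $w - w_0$, and it is of closed form. By Theorem \ref{thm:width} its divisor has width at most $p$. The width is unchanged by translation, so Theorem \ref{thm:finite} gives the assertion.

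For $F_D$ the proof is the same, with a single contour $\Pi$ and the factor $\prod_i (1 - z_i x)^{-b_i}$ in the integrand. \qed

\section{Concluding Discussions} \label{sec:closing}

Our results describe the right-hand sides of gamma product formulas. They do not enumerate the left-hand sides. In particular, the problem of listing all parameters and arguments for which ${}_{p+1}F_p$ has a GPF, posed in \cite{Iw1}, is not settled here. We have also assumed that all exponents are rational. A formula with further free exponents is covered through its rational specializations, but an isolated formula with irrational exponents is not covered.

The collection $\mathcal{F}_1$ can be read off from \cite{BH}. We have not computed $\mathcal{F}_n$ for any $n \ge 2$. By Theorem \ref{thm:converse}, the list $\mathcal{F}_2$ would be the complete table of closed forms of double integrals, and it would contain the evaluations of ${}_3F_2$ considered in Corollary \ref{cor:series}.

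Finally, we do not know whether Theorem \ref{thm:converse} holds for $n \ge 3$. Its proof for $n=2$ uses the fact that polarizable variations of weight one come from curves, and we know of no substitute in higher weight. If the theorem holds for all $n$, then Proposition \ref{prop:sharp} shows that the exponent $2$ in Theorem \ref{thm:main} is optimal for integrals, as it is for divisors.

\begin{thebibliography}{99}
\bibitem{BB} J.~P.~Bell and J.~W.~Bober, Bounded step functions and factorial ratio sequences, Int. J. Number Theory {\bf 5} (2009), 1419--1431.
\bibitem{BF} F.~Beukers and J.~Forsg\aa rd, $\Gamma$-evaluations of hypergeometric series, Ramanujan J. {\bf 58} (2022), 677--699.
\bibitem{BH} F.~Beukers and G.~Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. {\bf 95} (1989), 325--354.
\bibitem{Bi} Yu.~Bilu, Limit distribution of small points on algebraic tori, Duke Math. J. {\bf 89} (1997), 465--476.
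\bibitem{Bo} J.~W.~Bober, Factorial ratios, hypergeometric series, and a family of step functions, J. London Math. Soc. {\bf 79} (2009), 422--444.
\bibitem{Bor} A.~Borisov, Quotient singularities, integer ratios of factorials, and the Riemann hypothesis, Int. Math. Res. Not. (2008), rnn052.
\bibitem{Ca} J.~W.~S.~Cassels, On a conjecture of R.~M.~Robinson about sums of roots of unity, J. Reine Angew. Math. {\bf 238} (1969), 112--131.
\bibitem{CG} A.~Corti and V.~Golyshev, Hypergeometric equations and weighted projective spaces, Sci. China Math. {\bf 54} (2011), 1577--1590.
\bibitem{De0} P.~Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. {\bf 163}, Springer, 1970.
\bibitem{De2} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.
\bibitem{De3} P.~Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES {\bf 44} (1974), 5--77.
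\bibitem{De4} P.~Deligne, Un th\'eor\`eme de finitude pour la monodromie, in: Discrete Groups in Geometry and Analysis, Progr. Math. {\bf 67}, Birkh\"auser, 1987, 1--19.
\bibitem{Eb} A.~Ebisu, Special values of the hypergeometric series, Mem. Amer. Math. Soc. {\bf 248} (2017), no.~1177.
\bibitem{Fe} R.~Fedorov, Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles, Int. Math. Res. Not. (2018), 5583--5608.
\bibitem{Iw1} K.~Iwasaki, On some hypergeometric summations, arXiv:1408.5658. See also: Hypergeometric series with gamma product formula, Indag. Math. {\bf 28} (2017), 463--493.
\bibitem{Iw2} K.~Iwasaki, Duality and reciprocity for hypergeometric series with gamma product formula, arXiv:1504.03140.
\bibitem{IK} K.~Iwasaki and M.~Kusakabe, Arithmetic constraints on hypergeometric identities, arXiv:2603.14981.
\bibitem{La} M.~Laurent, \'Equations diophantiennes exponentielles, Invent. Math. {\bf 78} (1984), 299--327.
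\bibitem{Lo} J.~H.~Loxton, On the maximum modulus of cyclotomic integers, Acta Arith. {\bf 22} (1972), 69--85.
\bibitem{No} N.~E.~N\o rlund, Hypergeometric functions, Acta Math. {\bf 94} (1955), 289--349.
\bibitem{PS} C.~A.~M.~Peters and J.~H.~M.~Steenbrink, Mixed Hodge Structures, Springer, 2008.
\bibitem{So} K.~Soundararajan, Integral factorial ratios, Duke Math. J. {\bf 171} (2022), 633--672.
\bibitem{Zu} W.~Zudilin, (Strange) gamma evaluations, arXiv:2506.20289.
\end{thebibliography}
\end{document}
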